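\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\cut}{{\backslash \backslash}}
\newcommand{\guts}{{\rm{guts}}}
\newcommand{\vol}{{\rm{vol}}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A volume bound for all homogeneously adequate links]{A volume bound for all\\ homogeneously adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic link with a homogeneously adequate diagram has volume at least $v_8$ times the negative Euler characteristic of the reduced state graph. Earlier forms of this estimate either subtract a count of essential product disks or restrict the diagram. We avoid both by exchanging the state surface for another essential surface.
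\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the complement of a link $K$ in $S^3$ is hyperbolic, its volume is an invariant of $K$, and one would like to estimate it from a diagram. Lackenby did this for alternating links by computing the guts of the checkerboard surfaces \cite{lackenby}, and Agol, Storm, and Thurston improved the constant \cite{ast}. Futer, Kalfagianni, and Purcell carried the method over to any prime diagram with an adequate, homogeneous state $\sigma$ \cite{fkp}. They proved
\begin{equation}\label{eqn:old}
\vol(S^3-K)\geq v_8\,\big(\chi_-(\GG'_\sigma)-||E_c||\big).
\end{equation}
Here $v_8=3.6638\dots$ is the volume of the regular ideal octahedron, $\GG_\sigma'$ is the reduced state graph, and $\chi_-$ is the sum of $\max\{-\chi,0\}$ over components. The first term is easy to compute. The correction $||E_c||$ counts certain essential product disks in the complement of the state surface, and it can cancel the first term entirely (Remark~\ref{rmk:cancel}).

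Applications of \eqref{eqn:old} have depended on controlling this correction. For semi-adequate diagrams, it is shown in \cite{fkp} that $||E_c||$ vanishes if every 2--edge loop of the state graph comes from a twist region; see \cite{giambrone} for consequences. That monograph also bounds $||E_c||$ for diagrams without non-prime arcs, and shows that it vanishes for most Montesinos links. Finlinson and Purcell proved $||E_c||\leq 1$ for the remaining Montesinos links \cite{fp}. For homogeneously adequate diagrams, Bartholomew, McQuarrie, Purcell, and Weser proved that every essential product disk in the upper polyhedron of \cite{fkp} runs over a 2--edge loop \cite[Theorem~4.1]{bmpw}. From this they deduced
\begin{equation}\label{eqn:new}
\vol(S^3-K)\geq v_8\,\chi_-(\GG'_\sigma)
\end{equation}
for prime diagrams in which every 2--edge loop comes from a twist region \cite[Corollary~5.4]{bmpw}.

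In this paper, we prove \eqref{eqn:new} for \emph{every} adequate, homogeneous state of every diagram of a hyperbolic link. In particular, the penultimate coefficient of the Jones polynomial bounds the volume of every hyperbolic $A$--adequate link from below. To our knowledge, bounds of this type were known only under further hypotheses, as in \cite{dl:volumish, fkp:filling, fkp, fp}.

How can the correction be avoided? It is a real feature of the state surface, so we change the surface. A two--sheeted version of the state surface cuts the link exterior $M$ into an $I$--bundle and some handlebodies. Replacing the handlebodies by $I$--bundles gives a model manifold $W$, which has a fibered double cover and maps to $\GG'_\sigma$. Cohomology classes of the graph then deform the surface in the part common to $M$ and $W$. We deform it as far as possible, and show that the resulting surface is essential in $M$ and has large guts.

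Several of the tools are borrowed. We use Thurston's norm \cite{thurston:norm}, with twisted coefficients, and we spin one surface around another as Gabai does \cite{gabai}. The two--sheeted surface is modeled on those of Hatcher and Thurston \cite{ht}. The principle behind Lemma~\ref{lemma:vertex} is due to Agol \cite{agol}, and was developed by Agol and Zhang \cite{az}, who also use the move of Definition~\ref{def:slide} for oriented surfaces.

\subsection{Organization}

Section~\ref{sec:knots} contains the definitions and the construction of the model. In Section~\ref{sec:lemmas}, we find a polyhedron of surfaces in the model and show how to make them essential in the link exterior. The main theorem, which produces a surface with large guts, is proved in Section~\ref{sec:main}. The volume estimates follow in Section~\ref{sec:applications}.

\section{Knots, Guts, and a Fibered Model}\label{sec:knots}

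In this section, we fix terminology, state the results on guts that we need, and build the model. Surfaces are compact and may be disconnected, and $\nu(\cdot)$ denotes a regular neighborhood.

\begin{define}\label{def:state}
A \emph{state} $\sigma$ of a diagram $D(K)$ selects one of the two smoothings, $A$ or $B$, at each crossing. The smoothed diagram is a union $s_\sigma$ of \emph{state circles} in the projection sphere $S^2$, and each crossing is recorded by a \emph{segment} joining its two smoothed arcs. The \emph{state graph} $\GG_\sigma$ has the circles as vertices and the segments as edges. Identifying edges with the same endpoints gives the \emph{reduced state graph} $\GG'_\sigma$. The \emph{state surface} $S_\sigma$ consists of disjoint disks below $S^2$ bounded by the circles, and a half--twisted band along each segment.
\end{define}

\begin{define}\label{def:adequate}
The state is \emph{adequate} if every edge of $\GG_\sigma$ has distinct endpoints. It is \emph{homogeneous} if any two segments in the same component of $S^2-s_\sigma$ carry the same letter. A diagram is \emph{$A$--adequate} (\emph{$B$--adequate}) if its all--$A$ (all--$B$) state is adequate.
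\end{define}

Throughout, $K$ is a hyperbolic link with exterior $M$, and $\sigma$ is an adequate, homogeneous state of a diagram of $K$. The diagram is connected because $K$ is not split. We write $\Theta=\GG'_\sigma$.

A two--sided, properly embedded surface $\Sigma$ is \emph{essential} if it is incompressible, boundary incompressible, and has no sphere or disk components. A one--sided surface is essential if the frontier of its regular neighborhood is. We say $\Sigma$ is \emph{separating} if the complementary regions can be colored with two colors so that the color changes across each component of $\Sigma$. Removing the interior of $\nu(\Sigma)$ from $M$ gives $M\cut\Sigma$. Its \emph{guts} are what is left after deleting the $I$--bundles and Seifert pieces of its characteristic decomposition.

\begin{theorem}[Theorem~9.1 of \cite{ast}]\label{thm:ast}
If $\Sigma$ is an essential surface in an orientable finite volume hyperbolic 3--manifold $M$, then $\vol(M)\geq v_8\,\chi_-(\guts(M\cut\Sigma))$.
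\end{theorem}

We need the following case of the earlier results, and only for alternating diagrams. The first assertion is due to Ozawa in this generality \cite{ozawa}.

\begin{theorem}[Theorems~3.19 and 5.14, Corollary~5.19 of \cite{fkp}]\label{thm:base}
Let $D$ be a prime $A$--adequate diagram whose graph $\GG_A$ has no multiple edges. Then $S_A$ is essential, and $\chi_-(\guts(S^3\cut S_A))=\chi_-(\GG_A)$. The same holds with $B$ in place of $A$.
\end{theorem}

\subsection{Windows}

A \emph{pair} $(N,R)$ is a compact orientable 3--manifold $N$ with a surface $R\subset\partial N$ that has no sphere or disk components. We regard $M\cut\Sigma$ as a pair, with $R$ the two copies of $\Sigma$, and an $I$--bundle as a pair, with $R$ its horizontal boundary. An $I$--bundle \emph{in} $(N,R)$ must meet $R$ in its horizontal boundary, which must be $\pi_1$--injective in $R$. A singular annulus with boundary in $R$ is \emph{essential} if it is $\pi_1$--injective and its spanning arcs are not homotopic into $R$ rel endpoints. A loop in an orientable surface is \emph{non-simple} if it is not homotopic to a power of an embedded loop.

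Suppose $N$ is irreducible and $R$ is incompressible. The \emph{window} of $(N,R)$ is the union of the $I$--bundle components with $\chi<0$ in the characteristic pair of Jaco--Shalen and Johannson \cite{js, johannson}. We use the following standard consequences of their theory.
\begin{enumerate}
\item[(W1)] An $I$--bundle in $(N,R)$ whose components have $\chi<0$ is isotopic to a sub-bundle of the window. None of its fibers is homotopic into $R$ rel endpoints.
\item[(W2)] An essential singular annulus with one non-simple end is homotopic, keeping its ends in $R$, to a vertical annulus in the window. In particular, its other end is non-simple.
\item[(W3)] Given disjoint embedded essential annuli, the window can be isotoped so that each annulus is vertical in it or disjoint from it.
\end{enumerate}
The other characteristic pieces have $\chi=0$. Hence the guts of $M\cut\Sigma$ have the same Euler characteristic as the complement of the window.

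\begin{define}\label{def:tight}
A pair $(N,R)$ is \emph{tight} if $N$ is irreducible, $R$ is incompressible, the rest of $\partial N$ consists of annuli and tori, and there is no \emph{monogon}, that is, no properly embedded disk meeting these annuli in a single spanning arc.
\end{define}

Thus a two--sided surface $\Sigma$ is essential exactly when $M\cut\Sigma$ is tight.

\begin{lemma}[Gluing lemma]\label{lemma:gluing}
Let $(N,R)$ be obtained by gluing a tight pair $H$ to an $I$--bundle $J_0$ with no ball components, along a union $A$ of vertical boundary annuli of $J_0$ and annuli of $\partial H-R$. Then $(N,R)$ is tight, and the annuli of $A$ are essential. If $H$ has empty window and no $I$--bundle component, then the window of $N$ can be isotoped into $J_0$.
\end{lemma}

\begin{proof}
Both pieces are tight, so $A$ is incompressible and $N$ is irreducible. Take a compressing disk for $R$, a monogon, or a boundary compression of $A$ toward $R$, meeting $A$ minimally. Its interior meets $A$ only in spanning arcs. An outermost subdisk, or the disk itself if there are no arcs, contradicts the tightness of one of the pieces.

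Position the window $J$ as in (W3), and shrink it so that it contains no annulus of $A$ parallel to its frontier. A component of $J\cap H$ is then an $I$--bundle with $\chi\leq 0$. It cannot have $\chi<0$, since $H$ has empty window. If it has $\chi=0$, then its whole vertical boundary lies in $A$, so it is a component of $H$. This is also excluded, so $J\cap H$ is empty.
\end{proof}

In this situation we will sometimes work in the universal cover of a component of $N$. We call the lifts of components of $R$ \emph{planes}, and the lifts of annuli of $A$ \emph{strips}. Each strip separates the cover, and its two edges lie on different planes. It follows that a plane meets a lift of a component of $H$ in a connected set, which we call a \emph{face} if it is nonempty.

\subsection{Polyhedral Decomposition}

Let $\Gamma$ be a connected graph in $S^2$ without loops. Place a disk at each vertex and a half--twisted band along each edge, with all bands twisted the same way. The result $X_\Gamma$ is a checkerboard surface of an alternating diagram. Let $M_\Gamma$ be the closure of $S^3-\nu(X_\Gamma)$. It is a pair, with $R$ the horizontal boundary of the $I$--bundle $\nu(X_\Gamma)$. If $\Gamma$ is a vertex or an edge, then $M_\Gamma=D^2\times I$.

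Suppose $\Gamma$ has at least one edge and no cut vertex. Menasco's decomposition \cite{menasco:polyhedra} (see also \cite{lackenby}) presents $M_\Gamma$ as a union of an upper and a lower polyhedron. The boundary of each is a copy of $S^2$, with a shaded face for each vertex of $\Gamma$, a white face for each face of $\Gamma$, and a rectangle (a truncated ideal vertex) for each edge of $\Gamma$. The shaded faces make up $R$, and the rectangles make up the annuli. Corresponding white faces are glued by a rotation of one notch, always in the same direction. Edges between white and shaded faces are push-offs of crossing arcs. The upper and lower rectangles at a crossing follow its over-strand and under-strand as far as the neighboring crossings.

Call $\Gamma$ \emph{basic} if it has at least three vertices, no cut vertex, and no multiple edges.

\begin{lemma}[Basic pieces]\label{lemma:basic}
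If $\Gamma$ is basic, then $M_\Gamma$ is a handlebody of positive genus. It is tight, has empty window, and is not an $I$--bundle. If it is a solid torus, then each of its annuli winds at least twice around the core.
\end{lemma}

\begin{proof}
The manifold is the exterior of a planar graph containing a cycle, so it is a handlebody with $\chi(M_\Gamma)=\chi(\Gamma)\leq0$. By Theorem~\ref{thm:base} it is tight with empty window, so it is not an $I$--bundle if $\chi(\Gamma)<0$. Otherwise $\Gamma$ is a cycle of length $n\geq3$, and the annuli follow a $(2,n)$ torus link. There is one annulus winding $n$ times if $n$ is odd, and there are two winding $n/2$ times if $n$ is even. For an $I$--bundle the total winding would be $2$.
\end{proof}

A \emph{product disk} is a properly embedded disk whose boundary crosses the annuli in two spanning arcs. When we cut along it, its two copies become part of the annuli. A graph map $\Gamma\to\Theta$ taking edges to edges gives a \emph{standard map}
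\[\partial M_\Gamma=\partial\nu(X_\Gamma)\to X_\Gamma\to\Gamma\to\Theta.\]

\begin{lemma}[Cutting lemma]\label{lemma:cutting}
Let $\Gamma$ be a connected plane graph without loops, with such a map to $\Theta$. Then $M_\Gamma$ can be cut along disjoint product disks into pieces $M_{\Gamma_i}$, where each $\Gamma_i$ is a vertex, an edge, or basic. The standard map extends over these disks in such a way that its restriction to each $\partial M_{\Gamma_i}$ extends over $\nu(X_{\Gamma_i})$.
\end{lemma}

\begin{proof}
At a cut vertex, $X_\Gamma$ is a boundary connected sum, and the summing sphere meets $M_\Gamma$ in a product disk. Cut along this disk and map it to the image of the vertex. The two pieces again carry standard maps. So assume $\Gamma$ has an edge and no cut vertex.

For a vertex $u$, let $T_u\subset\Theta$ be the union of the half-edges at its image. For an edge $uv$, the union $T_u\cup T_v$ is a tree, because $\Theta$ has no multiple edges. The standard map has the following property.
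\begin{enumerate}
\item[($*$)] Each edge between a white and a shaded face maps to a point, the shaded faces at $u$ map into $T_u$, and the rectangles at an edge $uv$ map into $T_u\cup T_v$.
\end{enumerate}

Suppose two edges of $\Gamma$ join $u$ to $v$. On each polyhedron they determine a curve through two shaded faces and two rectangles, which bounds a product disk. Cut along both disks. Each copy of a disk, together with two half-rectangles, forms a new rectangle. The white faces and their gluings are unchanged. So we obtain the polyhedral decompositions of $M_{\Gamma_1}$ and $M_{\Gamma_2}$, where $\Gamma_1$ and $\Gamma_2$ are the parts of $\Gamma$ on the two sides of the 2--edge loop, each with the two edges merged into one. These graphs have fewer edges than $\Gamma$ and no cut vertices. Extend the map over the disks with values in $T_u\cup T_v$. This preserves ($*$). Repeat, keeping new disks off the earlier ones, until no multiple edges remain.

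The handlebody $\nu(X_{\Gamma_i})$ is cut into balls by the vertical disks over its crossing arcs. The boundary of the disk at an edge $uv$ consists of two push-offs of the crossing arc, and one arc in each of the two rectangles at $uv$. By ($*$) it maps into a tree. Since $\Theta$ is aspherical, the map extends over $\nu(X_{\Gamma_i})$.
\end{proof}

\subsection{The Model}

Thicken each state circle $c$ to a thin annulus perpendicular to $S^2$. Cap it off with a disk $D_c^+$ above and a disk $D_c^-$ below, so as to obtain disjoint spheres. Thicken each band of $S_\sigma$, and attach its ends to these annuli along rectangles. Then $K$ thickens to a union of annuli, and we take $\nu(K)$ to be a thin neighborhood of these. Let $E$ be the union of the spheres, the thickened bands, and $\nu(K)$. Note that $\pi_1(E)=\pi_1(\GG_\sigma)$.

\begin{define}\label{def:doubled}
The surface $\Sigma_0\subset M$ consists of all the disks $D_c^\pm$ and the two sides of every thickened band.
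\end{define}

The sides of a band from $c$ to $c'$ join $D_c^\pm$ to $D_{c'}^\mp$. Every component of $\Sigma_0$ has boundary, and on each torus of $\partial M$ there are two boundary curves, each meeting a meridian once.

For a component $U$ of $S^2-s_\sigma$, the circles bounding $U$ and the segments in $U$ form a connected plane graph $\Gamma_U$. It has no loops, by adequacy, and its bands all twist the same way, by homogeneity. The region between the spheres that contains $U$, with the thickened bands removed, is $M_{\Gamma_U}$. Each thickened band is a copy of $D^2\times I$, attached along two vertical rectangles to the annuli of the regions across its end circles. So $M\cut\Sigma_0$ is obtained from the pairs $M_{\Gamma_U}$ and these products by gluing along vertical rectangles. A checkerboard coloring of $S^2-s_\sigma$ shows that $\Sigma_0$ is separating.

Apply Lemma~\ref{lemma:cutting} to every $M_{\Gamma_U}$. For each basic $\Gamma_i$ that occurs, let $G_i$ be $M_{\Gamma_i}$ with a collar of its annuli removed, and let $G=\bigcup G_i$. The rest of $M\cut\Sigma_0$ is an $I$--bundle, each component of which meets $\partial M$. No component is a ball, since $\partial M$ is incompressible. By Lemmas~\ref{lemma:gluing} and~\ref{lemma:basic}, $\Sigma_0$ is essential and each $G_i$ is $\pi_1$--injective in $M$. As $M$ is hyperbolic, every component of $\Sigma_0$ has $\chi<0$.

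\begin{define}\label{def:model}
Let $Z$ be the closure of $M-G$. The \emph{model} $W$ is obtained from $M$ by replacing each $G_i\cong M_{\Gamma_i}$ with the $I$--bundle $\nu(X_{\Gamma_i})$, which has the same boundary. If $X\subset M$ contains or misses each $G_i$, then $X^*$ denotes the corresponding subset of $W$. A subset said to lie \emph{in $Z$} is always taken to be disjoint from $G$.
\end{define}

The manifold $Z$ is irreducible, because no $G_i$ lies in a ball. The manifold $W\cut\Sigma_0$ is an $I$--bundle. Let $F$ be its zero section, which may be one--sided. Then $G^*$ is the part of the bundle over a $\pi_1$--injective subsurface $Y\subset F$.

The $I$--fibers define a line field on $W$, tangent to $\partial W=\partial M$. Let $w\colon\pi_1(W)\to\{\pm1\}$ be its orientation character. Let $\wh W$ be the corresponding double cover, disconnected if $w$ is trivial, and let $\tau$ be its deck transformation. A hat will denote a preimage in $\wh W$. Each component of $\wh W$ fibers over the circle, and $\wh\Sigma_0$ and $\wh F$ are unions of fibers. In particular, $W$ and $\wh W$ are irreducible with incompressible boundary.

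\begin{lemma}[Map to the graph]\label{lemma:map}
There is a $\pi_1$--surjective map $f\colon W\to\Theta$ which kills the meridians of $K$, and $w$ factors through $f_*$.
\end{lemma}

\begin{proof}
Collapse $E$ to $\GG_\sigma$ and map it to $\Theta$. On each $\partial M_{\Gamma_U}$ this is the standard map, so by Lemma~\ref{lemma:cutting} it extends over $W\cup\nu(K)$. Its restriction $f$ to $W$ is $\pi_1$--surjective and kills meridians.

The line field is orientable along $\partial W$, so $w$ descends to $\pi_1(W\cup\nu(K))$. This group is a quotient of $\pi_1(E)=\pi_1(\GG_\sigma)$, because every $I$--fiber can be slid to $\partial W$. A loop of even length in $\GG_\sigma$ is represented by a loop in the two--sided surface $\Sigma_0$, where $w$ is trivial. So $w$ is either trivial or the parity of the length. Both factor through $\pi_1(\Theta)$.
\end{proof}

\begin{lemma}[Core curves]\label{lemma:core}
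If $G_i$ is a solid torus, then its core is not homotopic in $M$ into $\Sigma_0$ or into $\partial M$.
\end{lemma}

\begin{proof}
Let $g$ generate the stabilizer of a lift $\widetilde G_i$. Then $g$ fixes the vertex containing $\widetilde G_i$ in the tree dual to the lifts of $\Sigma_0$. If $g$ fixes an edge, it fixes an edge at this vertex, and so preserves the corresponding plane $\Pi$. Then $g$ preserves either the face $\Pi\cap\widetilde G_i$ or the strip of $\widetilde G_i$ that separates it from $\Pi$. Both are impossible, since the annuli wind at least twice. So $g$ fixes no edge, and is not conjugate into $\Sigma_0$.

Each peripheral subgroup acts by translations on a line of the tree, so a peripheral element that fixes a vertex also fixes an edge. Hence $g$ is not peripheral.
\end{proof}

If $\chi_-(\Theta)=0$, our results require nothing more. So until the proof of Theorem~\ref{thm:main} we assume $\chi(\Theta)<0$. Then $G$ is nonempty, for otherwise $W=M$ and meridians would normally generate $\pi_1(W)$, contrary to Lemma~\ref{lemma:map}.

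\section{Useful Lemmas on Surfaces in the Model}\label{sec:lemmas}

Our aim now is to produce essential surfaces in $M$ from surfaces in $W$. Write $\HH(\cdot)$ for first cohomology with real coefficients twisted by $w$. Thus $\HH(W)$ is the part of $H^1(\wh W;\RR)$ on which $\tau$ acts by $-1$. By Lemma~\ref{lemma:map}, $\HH(\Theta)$ is defined and $f^*\colon\HH(\Theta)\to\HH(W)$ is injective.

A properly embedded surface $\Sigma\subset W$ is \emph{co-oriented} if $\wh\Sigma$ has a transverse orientation that is reversed by $\tau$. It then has a class $[\Sigma]\in\HH(W)$, and a class in $\HH(W,X)$ whenever it misses $X$. The line field co-orients $\Sigma_0$ and $F$. They have the same class $\phi$, a positive multiple of the fiber class of $\wh W$. It is nonzero on every meridian.

We will construct co-oriented surfaces as follows. Let $X\subset W$ be a nonempty submanifold. Let $\eta$ be a closed 1--form on $\wh W$ that vanishes near $\wh X$, satisfies $\tau^*\eta=-\eta$, and has integral periods relative to $\wh X$. Integrating from $\wh X$ gives $p\colon\wh W\to\RR/\ZZ$ with $p\tau=-p$. For a generic $s$, the set $p^{-1}\{s,-s\}$ descends to a separating, co-oriented surface that misses $X$ and has class $2[\eta]\in\HH(W,X)$. We call it a \emph{level surface} of $\eta$.

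Thurston proved that the relative Euler class of the fibration, evaluated on any oriented surface $S\subset\wh W$, is at most $\chi_-(S)$ in absolute value \cite[Section~3]{thurston:norm}. We refer to this as \emph{Thurston's inequality}. It gives a rational linear function $e$ on $\HH(W)$ such that
\begin{equation}\label{eqn:euler}
e([\Sigma])\leq\chi_-(\Sigma)
\end{equation}
for every co-oriented $\Sigma$, with equality for $\Sigma_0$ and $F$.

\begin{define}\label{def:efficient}
A co-oriented surface $\Sigma$ is \emph{efficient} if it lies in $Z$, is separating, has $\chi<0$ on every component, and gives equality in \eqref{eqn:euler}.
\end{define}

An efficient surface is essential in $W$, since compressing $\wh\Sigma$ would violate Thurston's inequality. Here and below we use the fact that, in an irreducible manifold with torus boundary, a two--sided incompressible surface is boundary incompressible unless it has a boundary parallel annulus component.

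\begin{lemma}[Coherent ends]\label{lemma:coherent}
Let $\Sigma$ be efficient, and let $J$ be an $I$--bundle in $W\cut\Sigma$ whose components have $\chi<0$. Then each fiber of $\wh J$ has an orientation that agrees with the transverse orientation of $\wh\Sigma$ at both ends.
\end{lemma}

\begin{proof}
Otherwise, for some component of $\wh J$, the transverse orientation points outward along the whole horizontal boundary, or inward along all of it. Replace this part of $\wh\Sigma$ by the frontier annuli of the component. The new surface is homologous to $\wh\Sigma$, has no spheres or disks, and has larger Euler characteristic. This violates Thurston's inequality.
\end{proof}

\begin{lemma}[Tori and annuli]\label{lemma:tori}
Let $T$ be a connected, two--sided, co-oriented surface in $Z$ with $\chi(T)\geq0$. Then $T$ is separating and $[T]=0$ in $\HH(W)$.
\end{lemma}

\begin{proof}
Spheres and disks cut off balls from $Z$. After compressing, we may therefore assume that $T$ is a torus or annulus that is incompressible in $Z$. Note that $w$ is trivial on $T$. Since $M$ is hyperbolic, $T$ is the frontier of a region $X\subset M$ which is a boundary parallelism, a knot exterior inside a ball, or a solid torus bounded by $T$. In each case $H_1(T)\to H_1(X)$ is onto. If $X$ misses $G$, then $w$ is trivial on $X$, and $[T]=0$.

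Suppose $X$ contains some $G_i$. Then $\pi_1(G_i)$ is abelian, so $G_i$ is a solid torus, and Lemma~\ref{lemma:core} leaves only the third possibility for $X$. Isotope $T$ in $Z$ to meet $\Sigma_0$ minimally. The curves of intersection are essential in $\Sigma_0$, so $\Sigma_0\cap X$ consists of incompressible annuli, each parallel in $X$ into $T$. By Lemma~\ref{lemma:core}, the parallelism regions contain no component of $G$. An outermost one would give an isotopy in $Z$ reducing the intersection. Hence $T$ misses $\Sigma_0$. But $W\cut\Sigma_0$ is homotopy equivalent to a graph, so $[T]=0$.
\end{proof}

\begin{lemma}[Polyhedron lemma]\label{lemma:polyhedron}
There is a rational convex polyhedron $\mathcal P$ in the affine space $\phi+f^*\HH(\Theta)$ with the following properties.
\begin{enumerate}
\item A rational point of this space lies in $\mathcal P$ if and only if some positive integer multiple of it is the class of an efficient surface.
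\item $\mathcal P$ has a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integral class $z\in\HH(W,G^*)$, let $x(z)$ be the least value of $\chi_-$ on co-oriented surfaces in $Z$ with class $2z$. Level surfaces show that there are such surfaces. Clearly $x(-z)=x(z)$. Double curve sums, taken after removing trivial intersections, show that $x$ is subadditive, exactly as in \cite[Theorem~1]{thurston:norm}.

Suppose $\Sigma$ has class $2mz$, with $m\geq1$. Label the regions of $\wh W-\wh\Sigma$ by $\ZZ/2m$, counting signed crossings along a path from $\wh G^*$. The part of $\wh\Sigma$ between labels $i$ and $i+1$ has class $z$. Since $\tau$ negates labels, it interchanges these $2m$ parts in pairs. So $\Sigma$ is separating, and it is a disjoint union of $m$ surfaces of class $2z$. Hence $x(mz)=m\,x(z)$.

Thus $x$ extends to a seminorm with integer values on a lattice. Any such seminorm is the maximum of finitely many integral linear functions \cite[Theorem~2]{thurston:norm}. Let $j\colon\HH(W,G^*)\to\HH(W)$ be the natural map. By \eqref{eqn:euler}, $x\geq 2e\circ j$, so $\mathcal C=\{z: x(z)=2e(jz)\}$ is a rational polyhedral cone. Put
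\[\mathcal P=j(\mathcal C)\cap\big(\phi+f^*\HH(\Theta)\big).\]
Property (1) follows, since Lemma~\ref{lemma:tori} lets us discard components with $\chi\geq0$. In particular $\phi\in\mathcal P$.

Suppose $\mathcal P$ contains a line. Then it contains one with a rational direction $u\neq0$, and $\pm u=j(z_\pm)$ for rational $z_\pm\in\mathcal C$. Now $x(z_+)+x(z_-)=2e(u)-2e(u)=0$, so $x(z_+)=0$. Lemma~\ref{lemma:tori} gives $u=0$, a contradiction. A nonempty polyhedron without lines has a vertex.
\end{proof}

It remains to pass from $W$ back to $M$.

\begin{define}\label{def:tame}
A two--sided surface $\Sigma$ in $Z$ is \emph{tame} if it is essential in $M$ and the window of $M\cut\Sigma$ can be chosen to lie in $Z$.
\end{define}

Write $\Sigma^{ab}$ for the disjoint union of the universal abelian covers of the components of $\Sigma$. A non-simple loop stays non-simple when it is projected by a covering map or mapped by a $\pi_1$--injective embedding.

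\begin{lemma}[Transfer lemma]\label{lemma:transfer}
Let $\Sigma$ be efficient. Suppose that for any two loops $\gamma,\gamma'$ in $\Sigma^{ab}$, there is a tame surface $\Sigma'$ containing loops $\gamma_1,\gamma'_1$ that are homotopic in $Z$ to the projections of $\gamma,\gamma'$, with $\gamma_1$ non-simple if $\gamma$ is. Then $\Sigma$ is tame.
\end{lemma}

\begin{proof}
Suppose a loop in $\Sigma^{ab}$ is trivial in $M$. The corresponding loop in $\Sigma'$ is trivial in $\Sigma'$. So the original loop is trivial in $Z$, hence in $W$, hence in $\Sigma$. Thus, for each component of $\Sigma$, the kernel of the map to $\pi_1(M)$ meets the commutator subgroup trivially. Such a normal subgroup is central, and therefore trivial. So $\Sigma$ is essential in $M$.

Let $J_M$ and $J_Z$ be the windows of $(M\cut\Sigma,R)$ and $(Z\cut\Sigma,R)$, where $R$ is the two copies of $\Sigma$. By (W1), $J_Z$ is isotopic to a sub-bundle of $J_M$. To see that they are isotopic, it suffices to show that each component $\Phi$ of the horizontal boundary of $J_M$ is isotopic into that of $J_Z$.

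Choose a non-simple loop $\gamma$ in $\Phi^{ab}$ whose projection fills $\Phi$; any loop filling a large enough compact subsurface will do. Let $a$ be the vertical singular annulus in $J_M$ that starts at the projection of $\gamma$. Both ends of $a$ lift to loops in $\Sigma^{ab}$, so the hypothesis provides $\Sigma'$, $\gamma_1$, and $\gamma_1'$. Extend $a$ by the homotopies in $Z$ to an annulus from $\gamma_1$ to $\gamma_1'$, and homotope this rel boundary to meet $\Sigma'$ minimally. Either it is homotopic into $\Sigma'$, or $\Sigma'$ cuts it into essential annuli in $M\cut\Sigma'$. In the second case, apply (W2) to these in order, starting at $\gamma_1$. Each is homotopic into the window of $M\cut\Sigma'$, which lies in $Z$. In both cases, $a$ is homotopic rel boundary to an annulus $a'$ in $Z$.

Now homotope $a'$ in $Z$, rel boundary, to meet $\Sigma$ minimally. It is not homotopic into $\Sigma$, so it is cut into essential annuli in $Z\cut\Sigma$. By (W2) again, each is homotopic to a vertical annulus in $J_Z$, and so is essential in $M\cut\Sigma$ by (W1). A spanning arc of $a'$ therefore gives a path without backtracking in the tree dual to the lifts of $\Sigma$ to the universal cover of $M$. This path must agree with the one given by $a$. Hence $a'$ is a single annulus, leaving $\Sigma$ on the same side as $a$. So the projection of $\gamma$ is homotopic in $R$ into $J_Z$. As it fills $\Phi$, the same is true of $\Phi$.
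\end{proof}

\begin{lemma}[Spinning lemma]\label{lemma:spinning}
Every rational point $\xi\in\mathcal P$ has a positive integer multiple that is the class of an efficient, tame surface.
\end{lemma}

\begin{proof}
Start with an efficient surface $\Sigma$ representing a multiple of $\xi$. If two adjacent boundary curves have opposite co-orientations, join them by the annulus between them and push it into the interior. This preserves the class and the efficiency. So we may assume the boundary curves on each torus are coherently co-oriented. We may also assume that $\partial\Sigma$ and $\partial F$ are geodesic in a flat metric on $\partial W$. Among all such efficient surfaces in this class, transverse to $F$, choose $\Sigma$ so that $\Sigma\cap F$ has the fewest components. Take $\nu(F)$ so that its part over $Y$ is $G^*$, and so that $\Sigma$ meets it vertically.

\underline{Step 1}. \emph{Every component of $\Sigma\cap F$ is essential in both surfaces, and every annulus of $\Sigma\cut F$ bounded by two intersection curves is isotopic to a vertical annulus in $W\cut F$.}

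Both surfaces are essential in $W$, so a component that is inessential in one is inessential in the other. Inessential arcs are excluded because the boundaries are geodesic. An innermost disk in $F$ misses $Y$, so surgery of $\Sigma$ along it, discarding the resulting sphere, would contradict minimality.

An annulus that is not isotopic to a vertical one is parallel into the frontier of $\nu(F)$. Take an outermost such annulus. Its boundary comes from two different curves of $\Sigma\cap F$, since $\Sigma$ has no torus component. So the annulus to which it is parallel projects to an embedded annulus in $F$. Isotope $\Sigma$ in $W$ across the parallelism and then across $\nu(F)$. The isotopy may pass through $G^*$, but the resulting surface again misses $G^*$, so it is efficient. It has fewer intersections with $F$, a contradiction.

\underline{Step 2}. \emph{The double curve sum $F_m$ of $F$ and $m$ parallel copies of $\Sigma$, formed according to the co-orientations, is essential in $W$.}

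By Step 1, $\wh F_m$ has no spheres or disks. Since $\chi$ and $e$ are additive, it gives equality in Thurston's inequality, so its components with $\chi<0$ are essential. The classes $\xi$ and $\phi$ agree on meridians. Thus all the boundary curves of $F_m$ on a torus cross the meridian in the same direction, and every annulus component of $\wh F_m$ is essential.

Suppose $T$ is a compressible torus component of $\wh F_m$. It is a union of annuli from $\wh F$ and from the copies of $\wh\Sigma$, and both kinds occur. Their cores are nontrivial in $\wh W$, so $T$ bounds a solid torus $X$. The fiber class vanishes on these cores, hence on $X$. So $X$ lifts to the infinite cyclic cover, which is a fiber times $\RR$. There the lifts of $\wh F$ are levels, all transversely oriented upward. By Step 1, each annulus of $T$ from $\wh\Sigma$ runs from one level to the next. Therefore the transverse orientation points into $X$ along a lowest level annulus of $T$, and out of $X$ along a highest one. This is impossible, since $T$ is connected.

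\underline{Step 3}. \emph{The surface $\Sigma$ is tame.}

The surface $F_m$ contains $Y$ as a $\pi_1$--injective subsurface. Take $\nu(F_m)$ so that its part over $Y$ is $G^*$, and let $\Sigma_m$ be its frontier, pushed slightly outward into $Z$. Then $M\cut\Sigma_m$ has two parts. One is $W\cut F_m$, which lies in $Z$ and is tight by Step 2. The other is $G$ glued to an $I$--bundle over $F_m-Y$. By Lemmas~\ref{lemma:gluing} and~\ref{lemma:basic}, $\Sigma_m$ is tame.

In $F_m$, a path that crosses $\Sigma\cap F$ moves from one copy of $\Sigma$ to the next. So $F_m$ contains $m$ consecutive fundamental domains of the $\ZZ$--cover of $\Sigma$ dual to $\Sigma\cap F$. This subsurface is two--sided and $\pi_1$--injective, so it also embeds $\pi_1$--injectively in $\Sigma_m$, by a map homotopic in $Z$ to the covering projection. Any two loops of $\Sigma^{ab}$ project into it when $m$ is large. Now apply Lemma~\ref{lemma:transfer}.
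\end{proof}

\section{Surfaces with Large Guts}\label{sec:main}

This section is devoted to our main theorem. For the diagrams treated in \cite[Corollary~5.3]{bmpw}, the frontier of $\nu(S_\sigma)$ already satisfies its conclusion.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic link with exterior $M$, and let $\sigma$ be an adequate, homogeneous state of a diagram of $K$. Then $M$ contains an orientable essential surface $\Sigma$ such that
\[\chi_-(\guts(M\cut\Sigma))\geq\chi_-(\GG'_\sigma).\]
\end{theorem}

Fix a vertex $\xi$ of $\mathcal P$. By Lemma~\ref{lemma:spinning}, we may fix an integer $k>0$ such that the set $\mathcal S$ of efficient, tame surfaces with class $k\xi$ is nonempty. We will find the required surface in $\mathcal S$.

We set up some notation. For $\Sigma\in\mathcal S$, let $J$ be the window of $M\cut\Sigma$, chosen in $Z$. Whenever a frontier annulus of $J$ is parallel to an annulus of $\partial M$, enlarge $J$ by the product between them. By Lemma~\ref{lemma:core}, $J$ still lies in $Z$. Put
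\[C=\nu(\Sigma)\cup J,\qquad H=\overline{M-C}.\]
Then $H$ contains $G$. By (W1), $H$ is tight and has empty window. No component of $H$ is an $I$--bundle, since such a component would enlarge $J$ or give an annulus component of $\Sigma$. Since $\chi(G)=\chi(G^*)$, we have
\begin{equation}\label{eqn:chi}
\chi_-(\guts(M\cut\Sigma))=-\chi(H)=-\chi(H^*).
\end{equation}

The first two lemmas hold for every $\Sigma\in\mathcal S$. The first is a twisted, relative version of an argument in \cite{agol, az}.

\begin{lemma}[Vertex lemma]\label{lemma:vertex}
The map $\HH(\Theta)\to\HH(H^*)$ induced by $f$ is injective.
\end{lemma}

\begin{proof}
If not, there is a nonzero rational class $u\in f^*\HH(\Theta)$ that vanishes on $H^*$. Represent it by a closed 1--form $\eta$ on $\wh W$ that vanishes near $\wh H^*$, has rational relative periods, and satisfies $\tau^*\eta=-\eta$.

By Lemma~\ref{lemma:coherent}, there is a nowhere zero vector field $V$ on $\wh C$ that is tangent to the fibers of $\nu(\wh\Sigma)$ and $\wh J$, positively transverse to $\wh\Sigma$, and reversed by $\tau$. It is tangent to $\partial\wh W$. Through any point of $\wh W-\wh H^*$ passes a copy of $\wh\Sigma$ that has been pushed along $V$ within $\wh W-\wh H^*$. A bump function along the flow lines gives a closed 1--form dual to this copy, nonzero at the point, and positive on $V$ wherever it is nonzero. Average finitely many of these forms and their images under $-\tau^*$. We obtain a form $\omega$ representing $[\Sigma]\in\HH(W,H^*)$, which is positive on $V$ wherever it is nonzero, and is nonzero throughout the support of $\eta$.

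For small rational $\epsilon>0$, the forms $\omega\pm\epsilon\eta$ are also positive on $V$ wherever they are nonzero. Choose $n$ so that $n(\omega\pm\epsilon\eta)$ have integral relative periods, and let $\Sigma_\pm\subset C$ be level surfaces of these forms. Then $\wh\Sigma_\pm$ are positively transverse to $V$. So the Euler characteristic of each component is the value on it of the Euler class of $V^\perp$, taken in $H^2(\wh C,\wh C\cap\partial\wh W)$. It follows that
\[\chi(\Sigma_+)+\chi(\Sigma_-)=4n\,\chi(\Sigma).\]

A sphere or disk component of $\wh\Sigma_\pm$ would cut off a ball from $\wh W$. The ball would miss $\wh H^*$, because each component of $\wh H^*$ contains a nontrivial loop. The sphere or disk would then be null-homologous in $(\wh C,\wh C\cap\partial\wh W)$, forcing its Euler characteristic to be zero. So there are no such components, and
\[\chi_-(\Sigma_+)+\chi_-(\Sigma_-)=4n\,e([\Sigma])=e([\Sigma_+])+e([\Sigma_-]).\]
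Both surfaces therefore give equality in \eqref{eqn:euler}. By Lemma~\ref{lemma:tori}, they become efficient, with the same classes, when their tori and annuli are discarded. Hence $\xi\pm(\epsilon/k)u\in\mathcal P$, which is impossible at a vertex.
\end{proof}

For a free group $L$ of finite rank, write $\chi(L)=1-\operatorname{rank}L$.

\begin{lemma}[Rank lemma]\label{lemma:rank}
Let $H_i$ be a component of $H$, and let $L_i=f_*\pi_1(H_i^*)$. Then $-\chi(L_i)\leq-\chi(H_i^*)$.
\end{lemma}

\begin{proof}
Let $t$ be a transcendental real number. Let $\lambda$ be the rank one real local system on $\wh W$ with holonomy $\gamma\mapsto t^{\phi(\gamma)}$. The fibers of $\wh W$ have boundary, and the eigenvalues of the monodromy on homology are algebraic. So the Wang sequence gives $H_2(\wh W;\lambda)=0$.

By excision and duality, $H_3(\wh W,\wh H^*;\lambda)\cong H^0(\wh C,\wh C\cap\partial\wh W;\lambda)$. Components of $\wh C$ that meet $\partial\wh W$ contribute nothing to this group. Any other component contains a closed component of $\wh\Sigma$. The class $\phi$ is nonzero on that surface, since the surface is $\pi_1$--injective and the kernel of $\phi$ is free. So $\lambda$ is nontrivial there, and again there is no contribution. The exact sequence of the pair now gives $H_2(\wh H^*;\lambda)=0$.

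Let $B$ be a component of $\wh H_i^*$, and let $L\leq L_i$ be the image of $\pi_1(B)$. The class $\xi$ vanishes on $B$, and $\xi-\phi$ is pulled back from $\Theta$. So the holonomy of $\lambda$ on $B$ factors through $L$. Writing $h_q$ for the dimension of $H_q(\,\cdot\,;\lambda)$, we get $h_0(B)=h_0(L)$ and $h_1(B)\geq h_1(L)$. Hence
\[-\chi(B)=h_1(B)-h_0(B)\geq h_1(L)-h_0(L)=-\chi(L).\]
Since $w$ factors through $f_*$, the degree of $B\to H_i^*$ equals the index of $L$ in $L_i$. Divide by this number.
\end{proof}

Call a component $H_i$ of $H$ \emph{even} if $w$ is trivial on $H_i^*$. The two lemmas above lose one unit of Euler characteristic for each even component. The next move will let us remove this loss.

\begin{define}\label{def:slide}
Let $H_0$ be an even component. Write $M\cut\Sigma=N\sqcup N'$ according to the two colors, with $H_0\subset N$. Choose a lift of $H_0^*$ to $\wh W$. This divides the part of $\partial H_0$ along $\Sigma$ into $R_+$ and $R_-$, where the co-orientation points out of and into $H_0$, respectively. By Lemma~\ref{lemma:coherent}, each annulus of $H_0\cap J$ joins $R_+$ to $R_-$.

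Let $Q^\pm$ be the union of $\overline{N-H_0}$ and a collar of $R_\mp$ in $H_0$. Let $P^\pm$ be the union of the rest of $H_0$ and the collar $\Sigma\times I$ lying between $\Sigma$ and $N$. Thus $P^\pm$ is $\Sigma\times I$ with a copy of $H_0$ attached along $R_\pm$. The \emph{slides} of $\Sigma$ across $H_0$ are the surfaces $\Sigma^\pm=P^\pm\cap Q^\pm$.
\end{define}

In other words, $\Sigma^\pm$ is a parallel copy of $\Sigma$ in which $R_\pm$ has been replaced by the annuli $H_0\cap J$ and a copy of $R_\mp$.

\begin{lemma}[Slide lemma]\label{lemma:slide}
Both slides belong to $\mathcal S$.
\end{lemma}

\begin{proof}
They lie in $Z$, are separating, and are homologous to $\Sigma$ across $H_0^*$. A component of $\Sigma^\pm$ is either a copy of a component of $\Sigma$, or a union of pieces with $\chi\leq0$ that includes a horizontal boundary component of $J$. So it has $\chi<0$. Since $\chi(\Sigma^+)+\chi(\Sigma^-)=2\chi(\Sigma)$, inequality \eqref{eqn:euler} shows that both slides are efficient.

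Cutting $M$ along $\Sigma\cup\Sigma^\pm$ gives $N'\sqcup P^\pm\sqcup Q^\pm$. This is a copy of $H$ glued to an $I$--bundle in $Z$. The bundle consists of $(\Sigma-R_\pm)\times I$, together with the union of $J$ and the collar of $R_\mp$. By Lemma~\ref{lemma:gluing}, $\Sigma\cup\Sigma^\pm$ is tame. By Lemma~\ref{lemma:transfer}, with $\Sigma'=\Sigma\cup\Sigma^\pm$, so is $\Sigma^\pm$.
\end{proof}

For $g\in\pi_1(M)$, let $\ell_\Sigma(g)$ be the translation length of $g$ on the tree dual to the lifts of $\Sigma$. It depends only on the isotopy class of $\Sigma$ in $M$.

\begin{lemma}[Convexity]\label{lemma:convex}
For every $g\in\pi_1(M)$, we have $\ell_{\Sigma^+}(g)+\ell_{\Sigma^-}(g)\geq2\,\ell_\Sigma(g)$.
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi'$ be distinct planes bounding the same lift of a component of $N$. Let $d^\pm$ be the number of lifts of components of $\Sigma^\pm$ that separate them; this number is even. If $\ell_\Sigma(g)>0$, one period of the axis of $g$ passes through $\ell_\Sigma(g)/2$ such pairs of planes, and $\ell_{\Sigma^\pm}(g)$ is the sum of their values of $d^\pm$. So it suffices to prove $d^++d^-\geq4$. By symmetry, we need only show that $d^+=0$ implies $d^-\geq4$.

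If $d^+=0$, the two planes bound the same lift of a component of $P^+$. So there is a chain
\[\Pi=\Pi_0,\ B_1,\ \Pi_1,\ \dots,\ B_r,\ \Pi_r=\Pi',\]
in which $B_i$ is a lift of $H_0$ meeting the planes $\Pi_{i-1}$ and $\Pi_i$ in faces that cover parts of $R_+$. Take a shortest chain, so its terms are distinct. Follow it by a path that runs alternately through the $B_i$ and along the $\Pi_i$. We may choose the path to meet the preimage of $Q^-$ only in $2r$ fibers, one in the collar of each of these faces.

Let $q$ be the component of the preimage of $Q^-$ containing the first collar. We claim that $q$ contains none of the others. Each strip covering $H_0\cap J$ has exactly one edge over $R_+$; call it the upper edge. The preimage of $Q^-$ passes through a strip only along its upper edge. Since strips separate, $q$ enters $B_1$ only in the first collar, and the rest of $q$ lies beyond strips of $B_1$ whose upper edges are on $\Pi_0$. On the other hand, $B_{i+1}$ lies beyond a strip of $B_i$ with upper edge on $\Pi_i$, while $B_{i-1}$ lies beyond one with upper edge on $\Pi_{i-1}$. These strips are different, so the chain never backtracks in the tree dual to the strips. Hence $B_2,\dots,B_r$ all lie beyond a strip of $B_1$ whose upper edge is on $\Pi_1$. This proves the claim.

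The collar of $R_+$ is part of an $I$--bundle in $Q^-$ whose components have $\chi<0$. By (W1), the path enters and leaves $q$ through different lifts of components of $\Sigma^-$. By the claim it crosses each of them exactly once, so both separate $\Pi$ from $\Pi'$. The last collar gives two more in the same way.
\end{proof}

\begin{lemma}[Extremal surface]\label{lemma:extremal}
There is a surface $\Sigma\in\mathcal S$ such that either $H$ has no even component, or $H$ is connected and $w$ is trivial.
\end{lemma}

\begin{proof}
All members of $\mathcal S$ have Euler characteristic $-e(k\xi)$. A finite volume hyperbolic manifold contains only finitely many isotopy classes of orientable essential surfaces with a given Euler characteristic and with $\chi<0$ on each component; see \cite{jo}, or \cite{lt} for a quantitative statement. Enumerate $\pi_1(M)$ as $g_1,g_2,\dots$, and choose $\Sigma\in\mathcal S$ for which the sequence $\ell_\Sigma(g_1),\ell_\Sigma(g_2),\dots$ is lexicographically largest.

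Suppose $H$ has an even component $H_0$. By Lemmas~\ref{lemma:slide} and~\ref{lemma:convex}, and induction along the sequence, $\ell_{\Sigma^+}=\ell_{\Sigma^-}=\ell_\Sigma$.

Call the components of $\Sigma$ red and those of $\Sigma^+$ blue. Call the components of $M\cut(\Sigma\cup\Sigma^+)$ \emph{regions}, and let $\mathcal T$ be the dual tree. Then one period of any axis in $\mathcal T$ has equally many red and blue edges. A region is a \emph{product} if it is a product $I$--bundle as a pair. By the proof of Lemma~\ref{lemma:slide}, no product contains a component of $H$. Let $P$ be the component of $P^+$ containing the copy of $H_0$. It is not a product, while every other component of $P^+$ is a product with one red and one blue side.

We first observe that if $v$ is a vertex of $\mathcal T$ over a non-product region $X$, and $\varepsilon$ is an edge at $v$, then the axis or fixed set of some element contains $v$ but not $\varepsilon$. This is clear if the stabilizer of $v$ moves $\varepsilon$. Otherwise the boundary surface $S$ of $X$ corresponding to $\varepsilon$ carries $\pi_1(X)$, so $X$ is homeomorphic to $S\times I$ \cite[Theorem~10.2]{hempel}. As $X$ is not a product pair, some annulus of $X\cap\partial M$ is disjoint from $S$. The axis of a peripheral element crossing this annulus has the required property.

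Now leave $P$ through any of its boundary surfaces, and continue through products until a non-product region $P'$ is reached. This gives a segment $[v,v']$ in $\mathcal T$. By the observation, there are elements $g,g'$ whose axes or fixed sets are disjoint and are joined by $[v,v']$. Then one period of the axis of $gg'$ consists of a period of $g$, a period of $g'$, and two copies of $[v,v']$; see \cite[Section~1]{cm}. So $[v,v']$ has equally many red and blue edges.

Every edge of $\mathcal T$ has exactly one endpoint over $P^+$. The product components of $P^+$ therefore match the edges of $[v,v']$ in red--blue pairs, except for the first edge, and also the last edge if $P'=P$. It follows that $P'=P$, and that the first and last edges have different colors. Thus every component of $M-P$ is a stack of products running from a red side of $P$ to a blue side. In particular, $H=H_0$.

Finally, the chosen lift of $H_0^*$ to $\wh W$ extends over $P^*$, with the co-orientation pointing outward along red surfaces and inward along blue ones. Lemma~\ref{lemma:coherent}, applied to the efficient surface $\Sigma\cup\Sigma^+$, shows that the lift extends consistently over each stack. So $w$ is trivial.
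\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi_-(\Theta)=0$, take $\Sigma=\Sigma_0$. Otherwise, take $\Sigma$ from Lemma~\ref{lemma:extremal}. It is essential and two--sided, hence orientable. Let $\delta$ be $1$ if $w$ is trivial and $0$ if not. For each component $H_i$ of $H$, let $\delta_i$ be $1$ if $H_i$ is even and $0$ if not. By the choice of $\Sigma$, we have $\sum_i\delta_i\leq\delta$.

Counting Euler characteristics gives $\dim\HH(\Theta)=-\chi(\Theta)+\delta$ and $\dim\HH(L_i)=-\chi(L_i)+\delta_i$. The injection of Lemma~\ref{lemma:vertex} factors through $\bigoplus_i\HH(L_i)$. With Lemma~\ref{lemma:rank}, this yields
\[-\chi(\Theta)+\delta\ \leq\ \sum_i\big(-\chi(L_i)+\delta_i\big)\ \leq\ -\chi(H^*)+\delta.\]
The theorem now follows from \eqref{eqn:chi}.
\end{proof}

\section{Volume applications}\label{sec:applications}

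In this section, we turn Theorem~\ref{thm:main} into estimates on volume. The first one removes the correction term from \cite[Theorem~9.3]{fkp}, and removes the 2--edge loop condition and the primeness hypothesis from \cite[Corollary~5.4]{bmpw}.

\begin{corollary}\label{cor:volume}
Let $K$ be a hyperbolic link, and let $\sigma$ be an adequate, homogeneous state of any diagram of $K$. Then
\[\vol(S^3-K)\geq v_8\,\chi_-(\GG'_\sigma).\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:ast} to the surface of Theorem~\ref{thm:main}.
\end{proof}

The constant cannot be increased. The Borromean rings have volume $2v_8$, and the all--$A$ graph of their standard diagram is the complete graph on four vertices, for which $\chi_-=2$.

\begin{remark}\label{rmk:cancel}
The guts of the state surface alone cannot give Corollary~\ref{cor:volume}. For $n\geq2$, let $\Gamma$ be the plane graph in which two vertices are joined by $n$ edges and $n$ paths of length two, arranged alternately. The corresponding alternating link is hyperbolic \cite{menasco:closed}, and $X_\Gamma$ is a state surface with $\chi_-(\GG'_\sigma)=n-1$. The procedure of Lemma~\ref{lemma:cutting} cuts $\Gamma$ into $n$ triangles. So $M_\Gamma$ is a union of an $I$--bundle and $n$ solid tori, its guts are empty, and the right side of \eqref{eqn:old} is zero. Note also that the surface given by Theorem~\ref{thm:main} may have many sheets; we do not claim that it comes from a spanning surface.
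\end{remark}

If $K$ has an $A$--adequate diagram, then the penultimate coefficient of its Jones polynomial, and of every higher colored Jones polynomial, has absolute value $\beta'_K=1-\chi(\GG'_A)$ \cite{dl:head}. If $K$ has a $B$--adequate diagram, the second coefficient likewise has absolute value $\beta_K=1-\chi(\GG'_B)$. Dasbach and Lin used these numbers to bound the volumes of alternating knots \cite{dl:volumish}. For the lower bound, adequacy is enough.

\begin{corollary}\label{cor:jones}
Let $K$ be a hyperbolic link. If $K$ is $A$--adequate, then
\[\vol(S^3-K)\geq v_8\,(\beta'_K-1).\]
If $K$ is $B$--adequate, the same holds with $\beta_K$. If it is both, then
\[\vol(S^3-K)\geq v_8\,(\max\{\beta_K,\beta'_K\}-1)\geq\frac{v_8}{2}\,(\beta_K+\beta'_K-2).\]
\end{corollary}

\begin{proof}
The all--$A$ and all--$B$ states are homogeneous, so Corollary~\ref{cor:volume} applies to whichever of them is adequate.
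\end{proof}

Positive links, closed 3--braids, and Montesinos links all have $A$-- or $B$--adequate diagrams, so Corollary~\ref{cor:jones} covers every hyperbolic link in these families. For Montesinos links, it replaces the bound $v_8(\chi_-(\GG'_\sigma)-1)$ of \cite[Theorem~1.1]{fp} by $v_8\,\chi_-(\GG'_\sigma)$.

\end{document}
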